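\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\jj}{\vee}
\newcommand{\mm}{\wedge}
\newcommand{\ci}{\subseteq}
\newcommand{\JJm}[2]{\bigvee(\,#1\mid#2\,)}
\newcommand{\UUm}[2]{\bigcup(\,#1\mid#2\,)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\pr}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}
\newcommand{\jz}{$\set{\jj,0}$}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title[Congruences of tensor products]
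{Congruences of tensor products of lattices with zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be lattices with zero. G.~Gr\"atzer and F.~Wehrung proved that
$\Conc A\otimes\Conc B$ embeds naturally into $\Conc(A\otimes B)$ whenever
$A\otimes B$ is a lattice, and that the embedding is onto if $A\otimes B$ is
capped. We give a short, self-contained proof of both statements, based on a
single family of intervals of $A\otimes B$.

The argument also determines for which capped sub-tensor products the natural
map is an isomorphism. A finite example shows that an additional hypothesis is
needed there.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Tensor products of semilattices go back to J.~Anderson and N.~Kimura
\cite{AK78} and G.~A. Fraser \cite{Fr76}. If $A$ and $B$ are finite lattices,
then their tensor product $A\otimes B$, formed as join-semilattices with zero,
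is again a lattice, and G.~Gr\"atzer, H.~Lakser, and R.~W. Quackenbush
\cite{GLQ81} found its congruence lattice:
\[
   \Con A\otimes\Con B\cong\Con(A\otimes B).
\]

G.~Gr\"atzer and F.~Wehrung \cite{GW00} extended this formula to infinite
lattices. In their version, $\Con L$ is replaced by the semilattice $\Conc L$
of compact congruences, and $A\otimes B$ is assumed to be \emph{capped}: each
of its elements, viewed as a subset of $A\times B$, is a union of finitely many
pure tensors. We write $\Theta(x,y)$ for the least congruence identifying $x$
and $y$.

\begin{main}[Gr\"atzer and Wehrung]
For lattices $A$ and $B$ with zero, the following hold.
\begin{enumerate}
\item[(i)] Whenever $A\otimes B$ is a lattice, there is a unique \jz-embedding
\[
   \eps\colon\Conc A\otimes\Conc B\to\Conc(A\otimes B)
\]
such that, for all $a\leq a'$ in $A$ and $b\leq b'$ in $B$,
\begin{equation}\label{E:eps}
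   \eps\bigl(\Theta(a,a')\otimes\Theta(b,b')\bigr)
   =\Theta\bigl((a\otimes b')\jj(a'\otimes b),\,a'\otimes b'\bigr).
\end{equation}
\item[(ii)] Whenever $A\otimes B$ is capped, it is a lattice and $\eps$ is an
isomorphism.
\end{enumerate}
\end{main}

The only earlier proof of this theorem known to us is the one in \cite{GW00};
see \cite{GW01} for a survey. G.~Gr\"atzer and M.~Greenberg \cite{GG03} used
coordinatization to reprove a special case, with one factor finite, of the
analogous result for the lattice tensor product of \cite{GW99}.

The proof in \cite{GW00} develops a calculus of two operations that produce
congruences of $A\otimes B$ from congruences of $A$ and $B$, and derives
\eqref{E:eps} from it. We take \eqref{E:eps} as the definition. Call the
intervals that occur on its right side \emph{corners}. We show that the sets of
corners collapsed by congruences of $A\otimes B$ are exactly those described by
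bi-ideals of $\Conc A\times\Conc B$. This proves at once that $\eps$ exists and
that it is an embedding. A short induction then shows that, in the capped case,
a congruence is generated by the corners it collapses.

Section~\ref{S:Tensor} recalls the definitions. In Section~\ref{S:Corners}, we
pass from congruences to bi-ideals. In Section~\ref{S:Embedding}, we pass back
and obtain (i). Section~\ref{S:Iso} proves (ii). These sections rely only on
textbook facts about congruences of lattices.

Section~\ref{S:Discussion} is not needed for the Main Theorem. There we compare
the two proofs and list the ideas taken from \cite{GW00}. We also treat the
extension to sub-tensor products, which is false in the generality stated in
\cite{GW00}. Our proof gives it under a hypothesis used tacitly in that paper,
and this hypothesis holds in the application made in \cite{GW99}.

\section{Tensor products}\label{S:Tensor}
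Let $S$ and $T$ be \jz-semilattices. A subset $I$ of $S\times T$ is a
\emph{bi-ideal}, if all its sections $\setm{x}{\pr{x,t}\in I}$ and
$\setm{y}{\pr{s,y}\in I}$, for $s\in S$ and $t\in T$, are (nonempty) ideals.
The bi-ideals form a complete lattice $S\ootimes T$, in which meet is
intersection. The least bi-ideal containing $\pr{s,t}$ is the \emph{pure
tensor}
\[
   s\otimes t=\setm{\pr{x,y}}{x=0,\text{ or }y=0,\text{ or }
   \pr{x,y}\leq\pr{s,t}},
\]
and the \emph{tensor product} $S\otimes T$ is the \jz-semilattice of finite
joins of pure tensors. Since $s\otimes t\ci I$ iff $\pr{s,t}\in I$,
\begin{equation}\label{E:join}
   s\otimes t\text{ preserves finite joins in each variable.}
\end{equation}
Here and below, empty joins are allowed and equal $0$.

From now on, $A$ and $B$ are lattices with zero. Clearly,
\begin{equation}\label{E:meet}
   (a\otimes b)\cap(c\otimes d)=(a\mm c)\otimes(b\mm d).
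\end{equation}
If $a\leq a'$ and $b\leq b'$, then
\begin{equation}\label{E:mixed}
   (a\otimes b')\jj(a'\otimes b)=(a\otimes b')\cup(a'\otimes b),
\end{equation}
because the right side is the intersection of two bi-ideals, namely,
$a'\otimes b'$ and the \emph{box}
$a\bx b=\setm{\pr{x,y}}{x\leq a\text{ or }y\leq b}$. The elements
\eqref{E:mixed} are the \emph{mixed tensors}.

If $A\otimes B$ is a lattice, then the meet of $H$ and $K$ contains every pure
tensor contained in $H\cap K$, so it equals $H\cap K$. Thus $A\otimes B$ is
then a sublattice of $A\ootimes B$. If $A\otimes B$ is capped, then it is
closed under intersection by \eqref{E:meet}, so it is a lattice.

A congruence $\theta$ of a lattice $L$ \emph{collapses} an interval $p=[x,y]$,
if $x\equiv_\theta y$. We put $\Theta(p)=\Theta(x,y)$, and we write
$x\leq_\theta y$ for $x/\theta\leq y/\theta$. Recall that $\Con L$ is a
distributive algebraic lattice, whose compact elements are the finite joins of
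congruences of the form $\Theta(p)$; see \cite{Gr11}. Its bounds are denoted by
$\omega$ and $\iota$.

\section{Corners}\label{S:Corners}
In Sections \ref{S:Corners}--\ref{S:Iso}, we assume that $C=A\otimes B$ is a
lattice. The letters $p$ and $q$ stand for intervals of $A$ and $B$,
respectively.

\begin{definition}
The \emph{corner} of $p=[a,a']$ and $q=[b,b']$ is the interval
\[
   p*q=[(a\otimes b')\jj(a'\otimes b),\ a'\otimes b']
\]
of $C$. A congruence $\theta$ of $C$ and a bi-ideal $I$ of
$\Conc A\times\Conc B$ \emph{match}, if, for all $p$ and $q$,
\[
   \theta\text{ collapses }p*q\quad\text{iff}\quad
   \pr{\Theta(p),\Theta(q)}\in I.
\]
\end{definition}

\begin{lemma}\label{L:slice}
Given $\theta\in\Con C$ and $q$, there is a congruence $\theta_q$ of $A$ that
collapses exactly those $p$ for which $\theta$ collapses $p*q$. The same holds
with the roles of $A$ and $B$ exchanged.
\end{lemma}

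\begin{proof}
Let $q=[b,b']$. For $t\in A$, define $f_t\colon[0,t]\to C$ by
\[
   f_t(x)=(x\otimes b')\jj(t\otimes b)=(x\otimes b')\cup(t\otimes b).
\]
By the first expression and \eqref{E:join}, $f_t$ preserves joins; by the
second and \eqref{E:meet}, it preserves meets. So the inverse image $\alpha_t$
of $\theta$ under $f_t$ is a congruence of $[0,t]$. For $p=[a,a']\ci[0,t]$, we
have
\[
   f_t(a)\jj(a'\otimes b')=f_t(a'),\qquad
   f_t(a)\cap(a'\otimes b')=(a\otimes b')\cup(a'\otimes b).
\]
Thus $[f_t(a),f_t(a')]$ is perspective to $p*q$, and $\alpha_t$ collapses $p$
iff $\theta$ collapses $p*q$. This condition does not involve $t$, so
$\alpha_t$ restricts to $\alpha_s$, for $s\leq t$. The directed union of the
$\alpha_t$ is the required congruence.
\end{proof}

\begin{lemma}\label{L:forth}
Every congruence $\theta$ of $C$ matches some bi-ideal.
\end{lemma}

\begin{proof}
Let $I$ consist of all $\pr{\xi,\eta}\in\Conc A\times\Conc B$ such that
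$\theta$ collapses $p*q$ whenever $\Theta(p)\leq\xi$ and $\Theta(q)\leq\eta$.
For fixed $\eta$, this says that $\xi\leq\theta_q$, for all $q$ with
$\Theta(q)\leq\eta$; such $\xi$ form an ideal. By symmetry, $I$ is a bi-ideal.

If $\pr{\Theta(p),\Theta(q)}\in I$, then $\theta$ collapses $p*q$. Conversely,
suppose that $\theta$ collapses $p*q$, and let $\Theta(p')\leq\Theta(p)$ and
$\Theta(q')\leq\Theta(q)$. By Lemma~\ref{L:slice}, used once on each side,
$\theta$ collapses $p'*q$ and then $p'*q'$. Hence
$\pr{\Theta(p),\Theta(q)}\in I$.
\end{proof}

\section{The Embedding Theorem}\label{S:Embedding}
To go from bi-ideals to congruences, we need a supply of congruences of $C$.

\begin{lemma}\label{L:box}
Given $\alpha\in\Con A$ and $\beta\in\Con B$, there is a congruence
$\Phi(\alpha,\beta)$ of $C$ that collapses $p*q$ iff $\Theta(p)\leq\alpha$ or
$\Theta(q)\leq\beta$.
\end{lemma}

\begin{proof}
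Let $\equiv$ be the congruence $\alpha\times\beta$ of the lattice $A\times B$.
For $H\in A\ootimes B$, let $\overline H$ be the union of the $\equiv$-classes
that meet $H$. This is a bi-ideal. Indeed, if $z\leq w\equiv h\in H$, then
$z\equiv z\mm h\in H$; and if $\pr{x_i,y}\equiv\pr{x_i',y_i}\in H$, for
$i=0,1$, then
\[
   \pr{x_0\jj x_1,y}\equiv\pr{x_0'\jj x_1',y_0\mm y_1}\in H,
\]
and likewise in the other coordinate. So $H\mapsto\overline H$ is a closure
operator on $A\ootimes B$. As for any closure operator, the closure of
$H\jj K$ equals that of $\overline H\jj\overline K$. Moreover,
$\overline{H\cap K}=\overline H\cap\overline K$, since $z\equiv h\in H$ and
$z\equiv k\in K$ imply that $z\equiv h\mm k\in H\cap K$. Hence the relation
$\overline H=\overline K$ is a congruence of $A\ootimes B$. Let
$\Phi(\alpha,\beta)$ be its restriction to the sublattice $C$.

This congruence collapses $[a,a']*[b,b']$ iff $\pr{a',b'}\equiv\pr{x,y}$, for
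some $\pr{x,y}$ in $(a\otimes b')\cup(a'\otimes b)$. Such a pair exists if
$a\equiv_\alpha a'$ or $b\equiv_\beta b'$. Conversely, such a pair satisfies
$x\leq a$ or $y\leq b$, so that $a'\leq_\alpha a$ or $b'\leq_\beta b$.
\end{proof}

\begin{lemma}\label{L:back}
Every bi-ideal $I$ of $\Conc A\times\Conc B$ matches some congruence of~$C$.
\end{lemma}

\begin{proof}
For each pair $\pr{\xi_0,\eta_0}$ of compact congruences outside $I$, we find
$\alpha\in\Con A$ and $\beta\in\Con B$ such that the condition
``$\xi\leq\alpha$ or $\eta\leq\beta$'' holds for all $\pr{\xi,\eta}\in I$ and
fails for $\pr{\xi_0,\eta_0}$. By Lemma~\ref{L:box}, the meet in $\Con C$ of
the resulting congruences $\Phi(\alpha,\beta)$ then matches $I$.

For $\xi\in\Conc A$, let $\xi^\perp\in\Con B$ be the join of the ideal
$\setm{\eta}{\pr{\xi,\eta}\in I}$. For compact $\eta$, we have
$\eta\leq\xi^\perp$ iff $\pr{\xi,\eta}\in I$. Consequently,
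\begin{equation}\label{E:perp}
   \omega^\perp=\iota\quad\text{and}\quad
   (\xi_1\jj\xi_2)^\perp=\xi_1^\perp\mm\xi_2^\perp.
\end{equation}
Since $\eta_0$ is compact and $\eta_0\nleq\xi_0^\perp$, Zorn's Lemma gives a
congruence $\beta\geq\xi_0^\perp$ maximal with respect to $\eta_0\nleq\beta$.
Then $\beta\neq\iota$ and $\beta$ is meet-irreducible, hence meet-prime,
because $\Con B$ is distributive. So, by \eqref{E:perp}, the set
$\setm{\xi}{\xi^\perp\nleq\beta}$ is an ideal of $\Conc A$. Let $\alpha$ be its
join. The ideal omits the compact congruence $\xi_0$, so $\xi_0\nleq\alpha$.
Finally, if $\pr{\xi,\eta}\in I$ and $\eta\nleq\beta$, then
$\xi^\perp\nleq\beta$, and so $\xi\leq\alpha$.
\end{proof}

The first statement of the Main Theorem now follows.

\begin{theorem}[\textbf{Embedding Theorem}]\label{T:Embedding}
If $A\otimes B$ is a lattice, then \eqref{E:eps} determines a unique
\jz-embedding $\eps$ of $\Conc A\otimes\Conc B$ into $\Conc(A\otimes B)$.
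\end{theorem}

\begin{proof}
Consider the two inequalities
\begin{align}
   \Theta(p)\otimes\Theta(q)&\leq\JJm{\Theta(p_i)\otimes\Theta(q_i)}{i<n},
      \label{E:left}\\
   \Theta(p*q)&\leq\JJm{\Theta(p_i*q_i)}{i<n}.\label{E:right}
\end{align}
The first says that every bi-ideal containing all
$\pr{\Theta(p_i),\Theta(q_i)}$ contains $\pr{\Theta(p),\Theta(q)}$. The second
says that every congruence collapsing all $p_i*q_i$ collapses $p*q$. So
\eqref{E:left} implies \eqref{E:right} by Lemma~\ref{L:forth}, and
\eqref{E:right} implies \eqref{E:left} by Lemma~\ref{L:back}.

By \eqref{E:join}, every element of $\Conc A\otimes\Conc B$ has the form of the
right side of \eqref{E:left}, and $\eps$ must send it to the right side of
\eqref{E:right}. By the first implication, this rule is well defined; by the
second, it is one-to-one. It clearly preserves finite joins.
\end{proof}

\section{The Isomorphism Theorem}\label{S:Iso}
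The second statement of the Main Theorem needs no further preparation.

\begin{theorem}[\textbf{Isomorphism Theorem}]\label{T:Iso}
If $A\otimes B$ is capped, then $\eps$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $\theta\in\Conc C$, and let $\psi\leq\theta$ be the congruence generated by
the corners that $\theta$ collapses. It suffices to prove that $\theta=\psi$:
by compactness, $\theta$ is then a finite join of congruences $\Theta(p*q)$, so
it lies in the range of $\eps$. As every element of $C$ is a finite join of
pure tensors, we need only show that, for $H\in C$,
\[
   a\otimes b\leq_\theta H\quad\text{implies that}\quad a\otimes b\leq_\psi H.
\]

Fix $b$ and a representation $H=\UUm{a_i\otimes b_i}{i<n}$. We use induction on
the number of indices $i$ with $a\nleq a_i$. Assume that
$a\otimes b\leq_\theta H$, and put
\[
   u=\JJm{a\mm a_i}{a\nleq a_i},\qquad v=\JJm{b\mm b_i}{a\leq a_i}.
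\]
By \eqref{E:meet}, $H\cap(a\otimes b)$ is the union of the tensors
$(a\mm a_i)\otimes(b\mm b_i)$, so
\begin{equation}\label{E:sandwich}
   H\cap(a\otimes b)\ci(u\otimes b)\jj(a\otimes v)\ci a\otimes b.
\end{equation}
Since $\theta$ identifies the outer terms, it collapses the corner
$[u,a]*[v,b]$. Therefore,
\[
   a\otimes b\equiv_\psi(u\otimes b)\jj(a\otimes v).
\]
By \eqref{E:join}, $a\otimes v\ci H$, while $u\otimes b$ is the (possibly
empty) join of the tensors $(a\mm a_i)\otimes b$ with $a\nleq a_i$. The
induction hypothesis applies to each of these, because
$(a\mm a_i)\otimes b\leq_\theta H$ and $a\mm a_i$ lies below more of the $a_j$
than $a$ does. Hence $u\otimes b\leq_\psi H$, and so $a\otimes b\leq_\psi H$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Discussion}\label{S:Discussion}

\subsection{Some corollaries}
In \cite{GW00}, the congruence $\Phi(\alpha,\beta)$ is written
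$\alpha\bx\beta$, and the natural map is defined by the following formula. So
our $\eps$ is the same map.

\begin{corollary}
If $A\otimes B$ is a lattice, then
$\eps(\alpha\otimes\beta)=\Phi(\alpha,\omega)\mm\Phi(\omega,\beta)$, for all
$\alpha\in\Conc A$ and $\beta\in\Conc B$.
\end{corollary}

\begin{proof}
The left side, $\gamma$, is generated by the corners $p*q$ with
$\Theta(p)\leq\alpha$ and $\Theta(q)\leq\beta$. The right side collapses them,
by Lemma~\ref{L:box}. Conversely, suppose that the right side identifies $H$
and $K$, and let $\pr{a,b}\in H$. There are $x\equiv_\alpha a$ and
$y\equiv_\beta b$ with $\pr{x,b}$, $\pr{a,y}\in K$; taking meets, we may assume
that $x\leq a$ and $y\leq b$. Then
$a\otimes b\equiv_\gamma(x\otimes b)\jj(a\otimes y)\ci K$. Thus
$H\leq_\gamma K$ and, symmetrically, $K\leq_\gamma H$.
\end{proof}

In the proof of Theorem~\ref{T:Iso}, capping serves only to make the induction
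terminate. A chain condition does this equally well.

\begin{corollary}\label{C:DCC}
If $A\otimes B$ is a lattice and $A$ satisfies the descending chain condition,
then $\eps$ is an isomorphism.
\end{corollary}

\begin{proof}
Follow the proof of Theorem~\ref{T:Iso}, using well-founded induction on
$a\in A$. At each step, choose the $a_i\leq a$ and $b_i\leq b$ anew, so that
$H\cap(a\otimes b)=\JJm{a_i\otimes b_i}{i<n}$. Then \eqref{E:sandwich} and
$a\otimes v\ci H$ still hold, and $a\mm a_i<a$ whenever $a\nleq a_i$.
\end{proof}

This applies to B.~Chornomaz's example \cite{Ch14} of a tensor product that is
a lattice but is not capped, since its factors have finite length.

\subsection{The paper \cite{GW00}}
Several ingredients of our proof are due to Gr\"atzer and Wehrung. Formula
\eqref{E:eps} is their Lemma~5.3, and the passage from $p*q$ to $p'*q'$, one
side at a time, comes from its proof. The statement of our Lemma~\ref{L:slice}
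is their Lemma~5.2. Our Lemma~\ref{L:box} combines parts of their
Corollary~3.7 and Lemma~6.2. The element $u$ in Section~\ref{S:Iso} is a
variant of the element $a^\dagger$ of their Lemma~7.3. From other sources, we
took the boxes of \cite{GW99} (compare R.~Wille \cite{Wi85}), the fact,
familiar from nuclei on frames, that a meet-preserving closure operator defines
a congruence, and the Birkhoff--Stone method of separation by primes. Stone
spaces of tensor products of distributive lattices were already studied in
\cite{Fr76}.

The savings are as follows.
\begin{enumerate}
\item[(a)] Matching yields the existence and the injectivity of $\eps$
together. We need neither the universal property of $\otimes$, nor the fact
that $\alpha\mapsto\Phi(\alpha,\omega)$ preserves joins, nor the identities
for products of congruences (Proposition~5.1 and Lemmas 4.5, 5.3, and 6.1 of
\cite{GW00}).
\item[(b)] The congruences in Lemmas \ref{L:slice} and~\ref{L:box} come from a
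lattice homomorphism and a closure operator. This replaces a direct check of
the substitution properties and the theory of L-homomorphisms (Section~3 of
\cite{GW00}).
\item[(c)] One meet-prime congruence, obtained from Zorn's Lemma, replaces the
theorem that $\otimes$ preserves distributivity (Lemma~6.3 of \cite{GW00}) and
the two expansions over all subsets of an index set that follow it.
\item[(d)] For surjectivity, we compare two congruences with the same corners
and never compute a principal congruence. The inclusions \eqref{E:sandwich}
replace the normalization and the two claims in Lemma~7.3 of \cite{GW00}.
\end{enumerate}

\subsection{Sub-tensor products}
Theorems 1 and 2 of \cite{GW00} are stated for every \emph{sub-tensor product}
$C$ of $A$ and $B$. This means that $C\ci A\otimes B$ is a lattice under
inclusion, that its meet is intersection, and that all mixed tensors belong to
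it. It is \emph{capped}, if its elements are finite unions of pure tensors.

If the join in $A\ootimes B$ of some elements of $C$ lies in $C$, then it is
also their join in~$C$. Hence \eqref{E:join}--\eqref{E:mixed} hold in $C$, and
every element of $C$ is a finite join, in $C$, of pure tensors. Sections
\ref{S:Corners}--\ref{S:Iso} use more than this at only one point: in
Lemma~\ref{L:box}, we restricted a congruence to the \emph{sublattice} $C$. Let
us call $C$ \emph{compatible}, if the relation $\overline H=\overline K$ is a
congruence of $C$, for all $\alpha\in\Con A$ and $\beta\in\Con B$. This
property is used without proof in \cite{GW00}, from Lemma~4.5 on.

\begin{theorem}\label{T:sub}
For every sub-tensor product $C$ of $A$ and $B$, formula \eqref{E:eps} defines
a \jz-homomorphism $\eps_C\colon\Conc A\otimes\Conc B\to\Conc C$.
\begin{enumerate}
\item[(i)] If $C$ is compatible, then $\eps_C$ is one-to-one.
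\item[(ii)] If $C$ is capped, then $\eps_C$ is onto.
\item[(iii)] If $C$ is capped, then $\eps_C$ is an isomorphism iff $C$ is
compatible.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs of existence and surjectivity did not use Lemma~\ref{L:box}, and
that lemma holds for compatible $C$. So only the ``only if'' part of (iii)
remains.

Given $\alpha$ and $\beta$, let $\theta\in\Con C$ be generated by the corners
$p*q$ with $\Theta(p)\leq\alpha$ or $\Theta(q)\leq\beta$. The pairs
$\pr{\xi,\eta}$ with $\xi\leq\alpha$ or $\eta\leq\beta$ form a bi-ideal and
$\eps_C$ is an embedding, so, by compactness, $\theta$ collapses no other
corners. We claim that, for $H\in C$,
\[
   a\otimes b\leq_\theta H\quad\text{iff}\quad\pr{a,b}\in\overline H;
\]
this shows that $\theta$ is the relation $\overline H=\overline K$. From left
to right, use the induction of Theorem~\ref{T:Iso}: it gives
$\pr{u,b}\in\overline H$ and $\pr{a,v}\in H$, while $u\equiv_\alpha a$ or
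$v\equiv_\beta b$, because $\theta$ collapses $[u,a]*[v,b]$. From right to
left, choose $\pr{x,y}\in H$ below $\pr{a,b}$ and congruent to it. Then
$\theta$ collapses $[x,a]*[0,b]$ and $[0,x]*[y,b]$, so
$a\otimes b\equiv_\theta x\otimes b\equiv_\theta x\otimes y\ci H$.
\end{proof}

Compatibility is not automatic, even for finite lattices.

\begin{example}
Let $A=M_3$, the five-element modular nondistributive lattice, and let
$B=M_3\times\set{0,1}$. Consider the bi-ideal
\[
   D=\setm{\pr{x,\pr{y,e}}}{x=0,\text{ or }y=0,\text{ or }x=y
   \text{ is an atom}}.
\]
A strictly larger bi-ideal contains $\pr{m,\pr{m',0}}$, for some atoms
$m\neq m'$. As it also contains $\pr{m,\pr{m,1}}$, it contains $\pr{m,1_B}$.
It therefore contains $\pr{1,\pr{k,1}}$, for both atoms $k\neq m$, and so it
equals $A\times B$. Thus $D$ is a coatom of $A\otimes B$. It is not a mixed
tensor, since it has four maximal elements with both coordinates nonzero. Hence
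$C=(A\otimes B)-\set{D}$ is a capped sub-tensor product.

Put $H=D\cap(1\otimes\pr{1,0})$ and $K=1\otimes\pr{0,1}$. Their join in
$A\otimes B$ is $D$, so their join in $C$ is $1_C$. Thus $\Theta_C(0,K)$
identifies $H$ with $1_C$. Intersecting with $m\otimes\pr{m',0}$, for atoms
$m\neq m'$, we see that it identifies this tensor with $0$. Since $M_3$ is
simple, this means that
\[
   \eps_C\bigl(\iota\otimes\Theta(0_B,\pr{m',0})\bigr)\leq
   \eps_C\bigl(\iota\otimes\Theta(0_B,\pr{0,1})\bigr).
\]
The two congruences of $B$ shown here are incomparable, so $\eps_C$ is not
one-to-one. It is onto, and $\Conc A\otimes\Conc B\cong\Conc B$ has four
elements. So $\Conc C$ has at most three elements, and it is not isomorphic to
$\Conc A\otimes\Conc B$.
\end{example}

Theorems 1 and 2 of \cite{GW00} thus need an additional hypothesis. The Main
Theorem, in which $C=A\otimes B$, is unaffected.

\subsection{The paper \cite{GW99}}
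Sub-tensor products were introduced for the sake of the \emph{lattice tensor
product} $A\boxtimes B$, the set of those finite intersections of boxes that
are contained in a pure tensor. By Theorem~7.2 and Section~4 of \cite{GW99},
this is a capped sub-tensor product, in which the join of the $a_i\otimes b_i$,
for $i<n$, is
\begin{equation}\label{E:boxjoin}
   \bigcap_{X\ci\set{0,\dots,n-1}}
   \Bigl(\bigvee_{i\in X}a_i\Bigr)\bx\Bigl(\bigvee_{i\notin X}b_i\Bigr).
\end{equation}
The isomorphism obtained for it in \cite[Theorem~7.3]{GW99} remains valid.

\begin{proposition}
$A\boxtimes B$ is compatible. Hence
$\Conc A\otimes\Conc B\cong\Conc(A\boxtimes B)$.
\end{proposition}

\begin{proof}
Fix $\alpha$ and $\beta$. Closure preserves finite intersections, so only joins
need checking. The closure of $a\bx b$ is
$\setm{\pr{x,y}}{x\leq_\alpha a\text{ or }y\leq_\beta b}$. So the closure of
\eqref{E:boxjoin} does not change if the pairs $\pr{a_i,b_i}$ are replaced by
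congruent ones. Now let $H$, $H'$, $K\in A\boxtimes B$ with
$\overline H=\overline{H'}$. Write $H$ and $K$ as joins of pure tensors, and
replace each generating pair of $H$ by a congruent pair from $H'$. This gives
$\overline{H\jj K}\ci\overline{H'\jj K}$, with joins formed in $A\boxtimes B$.
Equality follows by symmetry.
\end{proof}

\subsection{An open problem}
Theorem~\ref{T:Iso} and Corollary~\ref{C:DCC} give two conditions under which
every congruence of $A\otimes B$ is generated by corners. We do not know
whether any condition is needed.

\begin{problem}
Are there lattices $A$ and $B$ with zero such that $A\otimes B$ is a lattice
and $\eps$ is not onto?
\end{problem}

\end{document}
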